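\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\tc}{{\rm tc}}

\title{Rearrangement distances between two tree-child networks are W[1]-hard to compute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The rooted subtree prune and regraft distance between two phylogenetic trees can be computed efficiently whenever it is small. Several attempts have been made to carry the underlying theory of agreement forests over to phylogenetic networks, and in particular to tree-child networks, but they have produced bounds on the distance rather than its exact value. In this paper, we show that there is a computational obstruction. Computing the subnet prune and regraft (SNPR) distance between two binary tree-child networks is W[1]-hard when parameterised by the distance. Moreover, under the Exponential Time Hypothesis, there is an $\varepsilon>0$ such that no fixed-parameter algorithm approximates the distance within a factor of $1+\varepsilon$. Both results hold whether or not the intermediate networks have to be tree-child and, if they do, for every choice of positive integer weights on the three SNPR operations. The same construction also covers the tail, rSPR, and PR distances.
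\end{abstract}

\section{Introduction}

A standard way to compare two phylogenetic trees is to count the rooted subtree prune and regraft (rSPR) operations that are needed to turn one into the other. This number is NP-hard to compute. It is nevertheless computed routinely, because the problem is fixed-parameter tractable: two trees on $X$ at distance $k$ can be handled in time $f(k)|X|^{O(1)}$, either by reduction rules~\cite{bordewich05} or by a bounded search~\cite{whidden13}. Both methods rest on agreement forests~\cite{bordewich05,hein96}, which express the distance in terms of the two given trees alone.

Histories that involve hybridisation or lateral gene transfer are represented by phylogenetic networks, and rSPR has been extended to these in several ways. The subnet prune and regraft (SNPR) operation of Bordewich et al.~\cite{bordewich17} moves the tail of an edge, adds an edge, or deletes an edge. The tail distance~\cite{janssen18} uses only the first of these, the rSPR distance for networks~\cite{gambette17} moves tails and heads, and the prune and regraft (PR) distance~\cite{klawitter19} allows all four operations. These distances inherit NP-hardness from trees. What matters for their use is whether they also inherit fixed-parameter tractability, at least for a well-behaved class such as the tree-child networks~\cite{cardona09}.

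Work in this direction has concentrated on generalising agreement forests. Klawitter and Linz~\cite{klawitter19b} asked whether such a generalisation can give the SNPR distance between two networks, and Janssen~\cite{janssen21} noted that no exact characterisation is known for any of the distances between networks. Klawitter's agreement graphs~\cite{klawitter19} bound the PR and SNPR distances within factors of three and six. Kelk, Linz, and Semple~\cite{kelk25} studied the tree-child SNPR distance $d_\tc$, in which all intermediate networks are tree-child, moving an edge has weight two, and adding or deleting an edge has weight one. They used agreement digraphs to define a quantity $m_\tc$ with $\frac12 m_\tc\le d_\tc\le m_\tc$. They then asked whether the reductions that give fixed-parameter algorithms for trees have analogues for networks, and whether there is an approach to computing $d_\tc$ for arbitrary weights. Our main result is the following theorem.

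\begin{theorem}\label{t:main}
Let $d$ be the SNPR, PR, rSPR, or tail distance, or the tree-child SNPR distance with any fixed positive integer weights. Let the input consist of two binary tree-child networks $\cN$ and $\cN'$ on $X$.
\begin{enumerate}[{\rm (i)}]
\item Deciding whether $d(\cN,\cN')\le k$ is {\rm W[1]}-hard when parameterised by $k$.
\item If the Exponential Time Hypothesis holds, then there is an $\varepsilon>0$ such that no algorithm computes a number between $d(\cN,\cN')$ and $(1+\varepsilon)d(\cN,\cN')$ in time $f(d(\cN,\cN'))|X|^{O(1)}$, for any computable function $f$.
\end{enumerate}
\end{theorem}

\noindent We prove the theorem for a wider family of distances, defined in Section~\ref{sec:prelim}, that includes the SNPR distance in all four network spaces considered in~\cite{bordewich17}. It follows that, unless $\mathrm{FPT}=\mathrm{W[1]}$, no polynomial-time reduction rules shrink every pair of tree-child networks to an equivalent instance whose size is bounded by a computable function of the distance. Part~(ii) limits every generalisation of agreement forests. If its optimum can be found by a fixed-parameter algorithm, as is the case for trees, then under the Exponential Time Hypothesis it cannot determine the distance within a factor of $1+\varepsilon$.

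Theorem~\ref{t:main} should be compared with the following result, which shows that hardness requires reticulations in both networks.

\begin{theorem}[\cite{klawitter19b}]
Computing the SNPR distance between a phylogenetic tree and a phylogenetic network is fixed-parameter tractable when parameterised by the distance.
\end{theorem}

The NP-hardness proofs for these distances embed a hard pair of trees into a pair of networks (see, for example,~\cite{janssen18}), and so they cannot give Theorem~\ref{t:main}. In our instances, it is obvious where the two networks differ. The difficulty is that every intermediate network has to be acyclic, which forces a short sequence to dismantle part of what the networks have in common and to restore it later. This leads to a directed multicut problem. We borrow its layout, with three synchronised chains for each variable and a grid for each constraint, from Pilipczuk and Wahlstr\"om~\cite{pilipczuk18}. Their construction depends on directed cycles. Indeed, Kratsch et al.~\cite{kratsch15} showed that multicut in acyclic digraphs is fixed-parameter tractable in the size of the cut and the number of terminals. The main new idea is to get around this by controlling where the pruned parts are \emph{regrafted}. We do so using subnetworks that can only leave their position once another one has arrived. A similar succession of moves appears in the tightness example of~\cite{kelk25}.

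Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:traces} develops a way of following edges through an arbitrary sequence of operations. In Section~\ref{sec:construction}, we construct two tree-child networks from an instance of constraint satisfaction. We bound their distance from above in Section~\ref{sec:upper} and from below in Section~\ref{sec:lower}, where we also deduce Theorem~\ref{t:main}. Section~\ref{sec:conclusion} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

This section collects the definitions and known results that we need. For parameterised complexity and the Exponential Time Hypothesis (ETH), see~\cite{cygan15}.

\medskip\noindent{\bf Phylogenetic networks.} Let $X$ be a non-empty finite set. A {\it network} on $X$ is an acyclic digraph, possibly with parallel edges, that has four kinds of vertices. The unique {\it root} $\rho$ has in-degree zero and out-degree one. The {\it leaves} have in-degree one and out-degree zero, and are the elements of $X$. {\it Tree vertices} have in-degree one and out-degree two, and {\it reticulations} have in-degree two and out-degree one. An edge is a {\it reticulation edge} if its head is a reticulation, and a {\it tree edge} otherwise. A network is {\it tree-child} if every vertex outside $X$ is the tail of a tree edge. We do not distinguish between networks that are related by an isomorphism fixing $X$.

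\medskip\noindent{\bf Rearrangement operations.} Each of the following operations may be applied to a network whenever the result is acyclic.
\begin{enumerate}[(O1)]
\item {\it Tail move.} Remove an edge $(u,v)$ whose tail is a tree vertex, suppress $u$, subdivide an edge with a new vertex $u'$, and add $(u',v)$.
\item {\it Head move.} Remove a reticulation edge $(u,v)$, suppress $v$, subdivide an edge with a new vertex $v'$, and add $(u,v')$.
\item {\it Deletion.} Remove a reticulation edge whose tail is a tree vertex, and suppress both of its ends.
\item {\it Addition.} Perform two subdivisions, and join the two new vertices by an edge.
\end{enumerate}
Tail moves, deletions, and additions are the operations SNPR$^\pm$, SNPR$^-$, and SNPR$^+$ of~\cite{kelk25}. The reverse of a tail or head move is a move of the same kind, and additions and deletions reverse each other. In a tree-child network, every reticulation edge can be deleted, and the result is tree-child~\cite[Lemma 7]{doecker21}. The edges into the other reticulations are not affected by such a deletion.

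\medskip\noindent{\bf Distances.} By a {\it rearrangement distance}, we mean a function $d$ of one of two types.
\begin{enumerate}[(D1)]
\item Fix a class of networks that contains all tree-child networks, and a subset of (O1)--(O4) that contains (O1). Then $d(\cN,\cN')$ is the least number of these operations that transform $\cN$ into $\cN'$ within the class, and is infinite if this is impossible.
\item Fix positive integer weights $w^\pm$, $w^-$, and $w^+$ for tail moves, deletions, and additions. Then $d(\cN,\cN')$ is the least total weight of such operations that transform $\cN$ into $\cN'$ within the class of tree-child networks.
\end{enumerate}
The SNPR, PR, rSPR, and tail distances have type (D1). For the last two, the class consists of the networks without parallel edges. The distance $d_\tc$ has type (D2) with weights $2$, $1$, and $1$. We prove Theorem~\ref{t:main} for every rearrangement distance.

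\medskip\noindent{\bf Constraint satisfaction.} An {\it instance} $\Pi$ consists of variables and $m\ge 1$ constraints. Each variable $i$ has a domain $\{1,2,\ldots,n_i\}$ and occurs in $\deg(i)\ge1$ constraints. Each constraint names two distinct variables and lists the pairs of values that it allows. The instance is {\it bipartite} if the variables are split into a first and a second {\it side}, and every constraint has one variable on each side.

\begin{theorem}\label{t:csp}
The following hold for bipartite instances.
\begin{enumerate}[{\rm (i)}]
\item Deciding satisfiability is {\rm W[1]}-hard when parameterised by $m$.
\item Under ETH, there is an $\eta\in(0,1]$ such that no algorithm with running time $f(m)|\Pi|^{O(1)}$, for computable $f$, distinguishes satisfiable instances from those in which every assignment violates at least $\eta m$ constraints.
\end{enumerate}
\end{theorem}

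\noindent For general instances, (i) follows from the W[1]-hardness of {\sc Clique}, and (ii) is due to Guruswami et al.~\cite{guruswami24}. To make an instance bipartite, replace each constraint by a new variable that ranges over pairs of values, and by two constraints stating that the pair is allowed and agrees with the respective original variable. This doubles $m$, preserves satisfiability, and does not decrease the least number of violated constraints.

\section{Schedules and their traces}\label{sec:traces}

In this section, we reduce all rearrangement distances to a single notion of cost, and then introduce the bookkeeping that is used to bound this cost from below. Throughout, $\cN$ and $\cN'$ are tree-child networks on $X$ with the same number of reticulations.

\medskip\noindent{\bf Schedules.} Let $\Delta$ and $\Delta'$ be sets of reticulation edges of $\cN$ and $\cN'$, respectively, each with pairwise distinct heads. Let $\cN_0$ and $\cN_T$ be the networks that result from deleting these edges. A {\it schedule} for $\cN$ and $\cN'$ consists of two such sets and a sequence $\cN_0,\cN_1,\ldots,\cN_T$ of arbitrary networks, each obtained from the previous one by one of (O1)--(O4). Its {\it cost} is
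$$T+\tfrac12(|\Delta|+|\Delta'|).$$
A tail move is {\it plain} if the moved edge, the other edge leaving its tail, and the subdivided edge are all tree edges. The reverse of a plain tail move is plain.

\begin{lemma}\label{l:cost}
For each rearrangement distance $d$, there is a positive integer $\gamma$ with the following properties.
\begin{en&#8203;umerate}[{\rm (i)}]
\item If $K$ plain tail moves transform $\cN$ into $\cN'$ through tree-child networks, then $d(\cN,\cN')\le\gamma K$.
\item If $d(\cN,\cN')$ is finite, then some schedule has cost at most $d(\cN,\cN')/\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For type (D1), take $\gamma=1$ and $\Delta=\Delta'=\emptyset$. For type (D2), take $\gamma=\min\{w^\pm,w^++w^-\}$. A plain tail move of $(u,v)$ can be carried out by adding an edge from the target edge to $(u,v)$, and then deleting the edge from $u$ to the new reticulation. The network in between is tree-child, and so (i) holds.

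For (ii), we use the exchange argument of~\cite[Section 6]{kelk25}. Give tail moves cost $1$, and additions and deletions cost $\frac12$. An optimal sequence has equally many additions and deletions, so its cost is at most $d(\cN,\cN')/\gamma$. Suppose that it contains consecutive networks $\cA,\cB,\cC$, where the second step deletes an edge $f$ and the first step is not a deletion.

First, let the first step add an edge $e$. If $e=f$, omit both steps. If $e\ne f$ and the two edges have the same head, then a single tail move takes $\cA$ to $\cC$. Otherwise, $e$ and $f$ have no common end, and we can delete $f$ before adding $e$.

Second, let the first step be a tail move of an edge $e$. If $f$ is the moved edge, then a single deletion takes $\cA$ to $\cC$. If not, obtain $P$ from $\cA$ by detaching $e$ from its tail and suppressing that tail. Both $\cA$ and $\cB$ arise by attaching the free end of $e$ to an edge of $P$. Let $f_0$ be the edge of $P$ that contains $f$. If the tail of $f_0$ is not a tree vertex, then the tree-child property forces both attachments to be made to $f_0$, and the move can be omitted. Otherwise, obtain $P^-$ from $P$ by deleting $f_0$, and obtain the tree-child network $\cA^-$ from $\cA$ by deleting the reticulation edge contained in $f_0$. Both $\cA^-$ and $\cC$ arise by attaching the free end of $e$ to an edge of $P^-$, where an attachment to $f_0$ becomes one to the edge formed by suppressing the tail of $f_0$. Hence a deletion followed by a tail move takes $\cA$ to $\cC$.

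None of these changes increases the cost, and each shortens the sequence or moves a deletion to an earlier position. We may therefore assume that all deletions come first. The reverse of the rest of the sequence consists of tail moves and deletions. Applying the second exchange to it moves all additions to the end, which gives the required schedule.
\end{proof}

\medskip\noindent{\bf Traces.} Fix a schedule. We replay it without suppressing any vertices, and so obtain digraphs $G_0,G_1,\ldots,G_T$ that we call its {\it traces}. We refer to the index $\tau$ of $G_\tau$ as the {\it time}. The network $\cN_\tau$ is recovered from $G_\tau$ by discarding the vertices that cannot be reached from $\rho$ and then suppressing the vertices of in-degree and out-degree one. Thus each edge of $\cN_\tau$ is represented by a directed path in $G_\tau$.

Let $G_0$ be $\cN$ with the edges in $\Delta$ removed. Whenever an operation subdivides an edge, subdivide any one edge of the representing path. In addition, proceed as follows.
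\begin{enumerate}[(T1)]
\item For a tail move, remove the first edge $(u,w)$ of the path that represents the moved edge, and add $(u',w)$.
\item For a head move, remove the last edge $(w,v)$ of that path, and add $(w,v')$.
\item For a deletion, remove the first edge of the path that represents the deleted edge.
\item For an addition, add the new edge.
\end{enumerate}

The vertices of $\cN$ are called {\it old}, and all other vertices of a trace are {\it new}. A {\it merger} is a new vertex of in-degree two. As time passes, an edge of $\cN$ outside $\Delta$ is subdivided into a directed path whose inner vertices are new. This path is its {\it track}. As soon as an edge of the track is removed, the edge of $\cN$ is {\it broken} and no longer has a track. The edges in $\Delta$ are broken from the start. Let $Z_\tau$ be the set of edges that are broken at time $\tau$, so that $\Delta=Z_0\subseteq Z_1\subseteq\cdots\subseteq Z_T$. An operation breaks at most one edge, and is {\it idle} if it breaks none.

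We single out some broken edges as {\it loose}. The edges in $\Delta$ are loose. If a head move suppresses an old reticulation $v$, then $v$ is left with in-degree one, and so an edge of $\cN$ with head $v$ is broken. We declare one such edge to be loose from then on. Loose edges are therefore reticulation edges with distinct heads. The {\it price} of a broken edge is $1$ if it is loose and $2$ otherwise.

Let $\pi_\tau$ be the total price of $Z_\tau$, let $\nu_\tau$ be the number of mergers in $G_\tau$, and let $\iota_\tau$ be the number of idle operations among the first $\tau$.

\begin{lemma}\label{l:trace}
The following hold at each time $\tau$.
\begin{enumerate}[{\rm (i)}]
\item The trace $G_\tau$ is acyclic, and its vertices of out-degree zero are the elements of $X$.
\item No old vertex has a larger in-degree in $G_\tau$ than in $\cN$, and the head of a loose edge has in-degree at most one. Every new vertex has in-degree at most two.
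\item If $h$ loose edges lie outside $\Delta$, then $\nu_\tau\le\iota_\tau+h$.
\item $2\tau+|\Delta|\ge\iota_\tau+\pi_\tau+\nu_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertices that can be reached from $\rho$ induce a subdivision of $\cN_\tau$. No edge leads from them to the other vertices, and for $\tau\geq1$ the latter induce a subgraph of $G_{\tau-1}$. Acyclicity follows by induction. A vertex only loses an outgoing edge without replacement if it has two, and no operation raises the in-degree of an existing vertex. This gives (i) and (ii).

Mergers are created only by additions, which are idle, and by head moves. A head move either destroys another merger or makes a further edge loose, and (iii) follows. Lastly, $\tau=\iota_\tau+|Z_\tau-\Delta|$, and so $2\tau+|\Delta|=2\iota_\tau+\pi_\tau+h$. Together with (iii), this gives (iv).
\end{proof}

Running the schedule backwards from $\cN'$ gives a second sequence of traces $G_T',\ldots,G_0'$, where $G'_\tau$ again represents $\cN_\tau$. We mark all of the associated quantities with a prime. For these traces, the left-hand side of (iv) is $2(T-\tau)+|\Delta'|$.

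\section{Two tree-child networks from a set of constraints}\label{sec:construction}

In this section, we describe the reduction, beginning with an informal account. No operation can move an edge that leads from a reticulation to a tree vertex. To prune the subnetwork below such an edge, one can first regraft something else onto the edge, and this then stays behind in its place. We exploit this twice.

The two networks differ only in gadgets called locks, whose moves are forced to occur in a fixed order. At prescribed moments, a lock connects an exit of the common part of the networks to an entrance, and so the common part has to be cut between the two. The cheapest places to cut it are again edges from reticulations to tree vertices. Almost all of the pruned subnetworks must therefore take each other's places. A lock can then test whether there is a path from one cut to another, and such tests are enough to verify constraints.

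Now let $\Pi$ be a bipartite instance with $m$ constraints, and let $R$ be a positive integer. The length $\ell$ that is used below is specified at the end of the section. All leaves that we create have distinct labels.

\medskip\noindent{\bf Wires, combs, and funnels.} A {\it wire} is a directed path of $\ell$ tree vertices, each of which has its own leaf as a child. One edge enters its first vertex, and one further edge leaves its last vertex. A {\it funnel} merges two or more edges, its {\it inputs}, in the pattern of a binary tree that is directed towards its root. The inner vertices of this tree are reticulations, and we insert a wire into every edge that joins two of them. A {\it comb} is a directed path of tree vertices, its {\it teeth}, followed by a leaf. The remaining edge out of each tooth is an input of a funnel. Whenever a funnel takes an input from a comb, we add a tooth to that comb.

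\medskip\noindent{\bf Lanes.} A {\it lane} has a set of at least two combs as its {\it predecessors}. It starts with a funnel that contains four smaller funnels, each of which takes one input from every predecessor. Two of the four are merged, the other two are merged, and the two results are merged at a reticulation called the {\it gate}. A path called the {\it neck} leads from the gate to a tree vertex called the {\it fork}, and each edge out of the fork leads to a comb of the lane. In a {\it rigid} lane, the neck is a single edge. In a {\it free} lane, it has one inner vertex, whose other child is a leaf. An input of a funnel counts as an edge of that funnel and not of the comb that it leaves. Thus distinct lanes have no common edge.

A {\it layer} is a set of lanes. We say that one layer {\it precedes} another if every comb of the first is a predecessor of every lane of the second.

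\medskip\noindent{\bf Chains and grids.} For each variable $i$, we create three {\it main chains} $U_i$, $V_i$, and $W_i$, with layers $U_i(a)$, $V_i(a)$, and $W_i(a)$ for $1\le a\le n_i$. We also create their {\it partner chains} $\hat U_i$, $\hat V_i$, and $\hat W_i$, each with a single layer. Each of these layers has $R\deg(i)$ lanes. One lane of each partner chain is free, and all other lanes of the chains are rigid. For $1\le a<n_i$,
\begin{enumerate}[(i)]
\item $U_i(a)$ precedes $U_i(a+1)$ and $V_i(a+1)$,
\item $V_i(a)$ precedes $V_i(a+1)$ and $W_i(a+1)$, and
\item $W_i(a)$ precedes $W_i(a+1)$.
\end{enumerate}

Next, consider a constraint on variables $i$ and $j$. Its {\it grid} has a {\it cell} for each allowed pair $(a,b)$, and each cell is a layer that consists of one free lane. {\it Row} $a$ is the sequence that starts with $U_i(a)$, continues with the cells $(a,b)$ in increasing order of $b$, and ends with $W_i(a)$. {\it Column} $b$ starts with $U_j(b)$, continues with the cells $(a,b)$ in increasing order of $a$, and ends with $W_j(b)$. In every row and column, each layer precedes the next.

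\medskip\noindent{\bf Requests.} For each side, the chains $U_i$ of the variables on that side form a {\it family} $U$. The families $V$, $W$, $\hat U$, $\hat V$, and $\hat W$ are defined in the same way, so that there are twelve in all. A {\it request} is one of the following ordered pairs, where $F$ ranges over all twelve families and the named families belong to the same side, which may be either one.
\begin{enumerate}[(R1)]
\item $(F,F)$.
\item $(F,U)$ with $F\ne\hat U$, and $(W,F)$ with $F\ne\hat W$.
\item $(U,V)$ and $(V,W)$.
\item $(\hat U,\hat W)$.
\end{enumerate}
A {\it round} is a list of all requests. Concatenate four rounds to obtain a list of length $p$, and set $q=3p$. Both numbers are absolute constants.

\medskip\noindent{\bf Locks.} A {\it lock} has wires $x_1,x_2,\ldots,x_q$, called {\it tokens}, and {\it sites} $0,1,\ldots,q$. For $0<j<q$, site $j$ consists of two wires $y_j$ and $y_j'$ that lead into a reticulation $r_j$. A token {\it occupies} this site if its first vertex is the child of $r_j$. For $j\in\{0,q\}$, site $j$ consists of a wire $y_j$ that leads to a leaf. A token occupies this site if it hangs from a vertex that subdivides the edge into that leaf. For $1\le l\le p$, let $(F,F')$ be the $l$-th request of the list, and make the following connections.
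\begin{enumerate}[(L1)]
\item The token $x_{3l-2}$ leads to a comb, called a {\it source comb} of $F$. It is a predecessor of every lane in the first layer of every chain in $F$.
\item The token $x_{3l-1}$ leads to a leaf.
\item The token $x_{3l}$ is the wire $y_{3l-2}$.
\item A funnel, called a {\it sink funnel} of $F'$, leads to the wire $y_{3l-1}$. It takes one input from every comb in the last layer of every chain in $F'$.
\end{enumerate}
We create $M=109Rm$ locks. The wires $y_0,y_3,\ldots,y_q$ and $y_1',y_2',\ldots,y_{q-1}'$ of all locks hang from a fixed binary tree below the root.

\medskip\noindent{\bf The networks.} In $\cN$, each token $x_j$ occupies site $j-1$ of its lock. In $\cN'$, it occupies site $j$. For the $l$-th request, this gives the following directed paths.
$$
\begin{array}{lll}
\cN: & y_{3l-3}\to x_{3l-2}\to\text{source comb},\quad & \text{sink funnel}\to y_{3l-1}\to x_{3l}\to x_{3l-1},\\[2pt]
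\cN': & y_{3l}\to x_{3l}\to x_{3l-2}\to\text{source comb},\quad & \text{sink funnel}\to y_{3l-1}\to x_{3l-1}.
\end{array}
$$
In neither digraph does a sink funnel lead to a source comb, and the relation of preceding has no cycle. Hence both are acyclic. Each reticulation is followed by a tree vertex, and each tree vertex has a child that is not a reticulation. So $\cN$ and $\cN'$ are tree-child networks with the same leaves and the same number of reticulations.

Choosing one layer from each chain gives $Q=6R\sum_i\deg(i)=12Rm$ lanes. Set
$$K=qM+2Q+2m\qquad\text{and}\qquad\ell=2K+2m+2.$$
Then $K=O(Rm)$, and both networks can be constructed in time polynomial in $|\Pi|$ and $R$. Here and below, the constants in $O(\cdot)$ are absolute.

\section{Bounding the distance from above}\label{sec:upper}

In this section, we turn a satisfying assignment into a short sequence of operations.

\begin{lemma}\label{l:upper}
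If $\Pi$ is satisfiable, then $K$ plain tail moves transform $\cN$ into $\cN'$ through tree-child networks.
\end{lemma}

\begin{proof}
Let $(a_i)$ be a satisfying assignment, and call the layers $U_i(a_i)$, $V_i(a_i)$, and $W_i(a_i)$ {\it chosen}. To move a fork or a token means to apply a tail move to the edge that enters it. We proceed in three stages.

In the first stage, for each constraint on variables $i$ and $j$, move the fork of the cell $(a_i,a_j)$ to the edge that leaves $\rho$. Then consider each main chain in turn. Let $\lambda_1,\ldots,\lambda_h$ be the lanes of its chosen layer, and let $\hat\lambda_1,\ldots,\hat\lambda_h$ be the lanes of its partner, where $\hat\lambda_1$ is free. Go through the list
$$\hat\lambda_1,\lambda_1,\hat\lambda_2,\lambda_2,\ldots,\hat\lambda_h,\lambda_h,$$
and move the fork of each lane to the neck of the next one. Move the last fork to the edge that leaves $\rho$. This stage has $Q+m$ moves.

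When a fork is moved, its parent is a tree vertex whose other child is a leaf or a fork. So the moves are plain and preserve the tree-child property. Throughout the stage, no fork of a partner chain has a descendant in another lane, and no gate of a partner chain has an ancestor in another lane. Each move either carries such a fork, or regrafts immediately below such a gate or below $\rho$. Thus no cycle arises. Let $\cN^*$ be the resulting network.

\begin{sublemma}\label{s:separated}
If $(F,F')$ is a request, then $\cN^*$ has no directed path from a source comb of $F$ to a sink funnel of $F'$.
\end{sublemma}

\begin{proof}
Consider a directed path that starts at a source comb. It can arrive at a fork of a chosen layer only from a gate of the partner chain, in which case it started at a source comb of the partner family. It can arrive at a fork of a partner chain only from a gate of the corresponding chosen layer, and it then meets no further lane. Apart from this, it can change chains only by passing from $U_i$ to $V_i$, from $V_i$ to $W_i$, or from $U_i$ along rows and columns of a grid to $W_i$ or to some $W_j$ on the other side.

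In particular, a path cannot cross a chosen layer, nor return to a main family that it has left. This settles (R1) for main families. It also settles (R1) for partner families, since no path leads from a fork of a chosen layer to a gate of a chosen layer in the same family. The last layer of $U_i$ can be left only by a path that has passed a fork of $U_i(a_i)$, and so has started at a source comb of $\hat U$. A path from a source comb of $W$ can leave the family $W$ only for $\hat W$. This settles (R2).

A path from a source comb of $U$ meets combs of $U_i(a)$ only for $a<a_i$. It therefore enters $V_i$ no later than the chosen layer, which it cannot cross. The same holds for $V$ and $W$, which settles (R3).

For (R4), a path would have to lead from a fork of $U_i(a_i)$ to a gate of $W_i(a_i)$ for some $i$. If it passes through $V_i$, then it enters $W_i$ after the chosen layer. In a grid, neither coordinate decreases along a directed path. So the path would have to follow the row or column of the value $a_i$ from start to end, and this has been cut at the cell of the assignment.
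\end{proof}

In the second stage, treat the locks one after the other. For $j=1,2,\ldots,q$, move $x_j$ to the edge that leaves $r_j$ or, if $j=q$, to the edge into the last leaf of site $q$. The other child of the parent of $x_j$ is a leaf if $j=1$, and is the first vertex of $x_{j-1}$ otherwise. So these $qM$ moves are plain and preserve the tree-child property. The only new connection from a sink funnel to a source comb is the one for the $l$-th request of the current lock, and it exists only from the move of $x_{3l-2}$ until the move of $x_{3l}$. By~\eqref{s:separated}, no cycle arises.

We have now reached the network that results from applying the first stage to $\cN'$. Reversing these $Q+m$ moves completes a sequence of length $K$.
\end{proof}

\section{Bounding the distance from below}\label{sec:lower}

In this section, we prove a robust converse of Lemma~\ref{l:upper} and deduce Theorem~\ref{t:main}. The proof first finds a lock that behaves as intended. It then shows that the chains use up nearly all of the remaining cost, and that most of their forks have been attached below gates. Finally, it reads off an assignment.

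\begin{lemma}\label{l:lower}
Let $0\le\delta\le m$. If some schedule for $\cN$ and $\cN'$ has cost at most $K+\delta$, then some assignment violates at most $\delta/2+O(m/R)$ constraints of $\Pi$.
\end{lemma}

\begin{proof}
Fix such a schedule, and use the notation of Section~\ref{sec:traces}. Each operation performs a total of two suppressions and subdivisions, and $\ell-1>2T$. Deleting the edges in $\Delta$ or $\Delta'$ can suppress only the last vertex of a wire. So every wire has a vertex, other than its last, that is never suppressed and whose edge to its leaf is never subdivided. Choose one such vertex as the {\it marker} of the wire. It is the parent of the same leaf at all times, and so it has the same position in $\cN'$ as in $\cN$. From now on, we denote a marker by the name of its wire.

A directed path is {\it direct} if none of its inner vertices is a marker. A direct path from a given marker to a given marker or leaf exists in all three of $G_\tau$, $\cN_\tau$, and $G'_\tau$, or in none of them. The {\it origins} of a token $x_j$ are the one or two markers of site $j-1$, and its {\it destinations} are those of site $j$. Its {\it zone} is the set of edges of $\cN$ that lie on a direct path from an origin to $x_j$. Its {\it back zone} is defined in the same way from $\cN'$ and its destinations. Zones are disjoint from each other and from all lanes, and the same is true of back zones.

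As $\cN'$ has no direct path to a token from one of its origins, $Z_T$ meets each such path in $\cN$. The set $\Delta$ alone does not do so. Hence each zone contains an edge of $Z_T-\Delta$. In particular, $T\ge qM$, and at most $T-qM$ edges of $Z_T-\Delta$ lie outside the zones. The same holds for $Z_0'-\Delta'$ and the back zones.

In a trace, a comb {\it reaches} another comb if every tooth of the second can be reached from a tooth of the first. This relation is transitive. A family $F$ {\it feeds} a family $F'$ if every source comb of $F$ reaches a comb in the last layer of some chain in $F'$.

\begin{sublemma}\label{s:lock}
There are times $\tau_1<\tau_2<\cdots<\tau_p$ such that, if $(F,F')$ is the $l$-th request of the list, then $F$ feeds $F'$ in neither $G_{\tau_l}$ nor $G'_{\tau_l}$.
\end{sublemma}

\begin{proof}
Split $\cN$ at each marker by separating its incoming edge from its outgoing edges, and call the edge sets of the resulting components {\it rooms}. Each lock has $q+1$ distinct {\it site rooms}, one immediately below the markers of each site. We partition the edges of each trace into {\it groups}, which initially are the rooms. The edges that an operation removes or subdivides lie in at most two groups. Merge these groups, put the edges that the operation creates into the merged group, and assign the operation to it. Then edges with a common vertex always lie in the same group, except possibly for an edge that enters a marker and one that leaves it. At time $T$, there is a direct path from $y_j$ to $x_j$ for each $j\ge 1$. So all site rooms of a lock end up in one group.

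Call a lock {\it isolated} if its final group has been assigned exactly $q$ operations. A final group that contains the site rooms of $g$ locks has been assigned at least $g(q+1)-1$ operations. Unless it belongs to an isolated lock, it has therefore been assigned at least $gq+g/2$. Hence at most $2(T-qM)$ locks are not isolated. Discard these locks. Also discard each lock with an edge in $\Delta$ or $\Delta'$, an edge of $Z_T$ outside its zones, or an edge of $Z_0'$ outside its back zones. The number of discarded locks is at most
$$4(T-qM)+|\Delta|+|\Delta'|\le4(2Q+2m+\delta)\le108Rm<M.$$

Consider a lock that remains, and the $q$ operations of its group. Each of them merges two groups, so none is a deletion. Each of the $q$ zones needs one of them to break an edge. So they are all tail or head moves, each breaks an edge of a different zone, and no other edge of the site rooms is ever broken.

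Let $0<j<q$, and let $v_j$ be the child of $r_j$ in $\cN$. The broken edge in the zone of $x_{j+1}$ lies on the direct paths from both origins to $x_{j+1}$. If $v_j$ is not the marker, then it also lies on the direct path from $y_j$ to the leaf child of $v_j$, because $\cN'$ has no such path. The broken edge is therefore $(r_j,v_j)$. Since no move applies to an edge from a reticulation to a tree vertex, and neither $r_j$ nor $v_j$ can be suppressed without breaking another edge, this edge can only be broken while a new, unsuppressed vertex lies on its track.

It follows that the first of the $q$ operations breaks the zone of $x_1$. This zone contains no reticulation, so the operation is a tail move. Assume inductively that, for some $j<q$, the first $j$ operations are tail moves that break the zones of $x_1,\ldots,x_j$ in order, and that the vertex $w$ created by the last of them is the only new, unsuppressed vertex in the group. There is a direct path from $w$ to $x_j$. The next operation breaks some edge $(r_i,v_i)$. So $w$ lies on its track, and the operation is a tail move that detaches the lower part of the track and suppresses $w$. The remaining operations only remove edges from the tracks of the other edges $(r_{i'},v_{i'})$. Thus the direct path from $y_i$ through $w$ to $x_j$ persists until time $T$, and so $i=j$. This completes the induction.

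Let $\tau_l$ be the time immediately after the $(3l-2)$-th of these operations. At that time, $x_{3l-2}$ lies below $y_{3l-2}=x_{3l}$, and $x_{3l}$ still lies below $y_{3l-1}$. So both traces have a directed path from $y_{3l-1}$ to $x_{3l-2}$. The paths from $x_{3l-2}$ along its source comb, and those through the sink funnel to $y_{3l-1}$, avoid the zones and back zones, and are therefore unbroken. If $F$ fed $F'$, then the trace would have a directed cycle, contrary to Lemma~\ref{l:trace}(i).
\end{proof}

A lane is {\it severed} at time $\tau$ if it has a predecessor such that $Z_\tau$ meets every directed path that runs from this predecessor through the lane to the leaf at the end of one of its two combs. A severed lane stays severed. If a lane is not severed, then each of its predecessors reaches one of its combs.

\begin{sublemma}\label{s:lane}
The broken edges of a severed lane have total price at least three, unless they consist of a single edge of the neck, which has price two.
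\end{sublemma}

\begin{proof}
Tree edges are not loose, so the claim holds if an edge of the neck is broken, or if the paths from the fork along both combs contain broken edges. Otherwise, all four paths from some predecessor to the gate contain a broken edge. One edge does not meet all four. If two edges do, then they lie on the two paths along the wires that enter the gate. The only reticulation edges on these paths have the gate as their head, so at most one of the two is loose.
\end{proof}

Among the times in~\eqref{s:lock}, let $t_1$ be the last of round one, $t_2$ the last of round two, and $t_3$ the first of round four. By (R1), every chain has a layer in which all lanes are severed at time $t_1$. Fix one such layer in each chain, and call it and its lanes {\it critical}. There are $Q$ critical lanes. Round four and the time $t_3$ give critical lanes for the backward traces in the same way.

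Let $t_1\le\tau\le t_3$. A token is {\it counted forwards} at time $\tau$ if its zone contains an edge of $Z_\tau$ that is not loose. In this case, select one such edge. Let $z_\tau$ be the number of these tokens, and define the {\it excess}
$$E_\tau=\iota_\tau+\pi_\tau-2z_\tau-2Q.$$
An edge of $Z_\tau$ is {\it stray} unless it is selected or is the only broken edge of a critical lane. Let $s_\tau$ be the number of stray edges. By~\eqref{s:lane}, a critical lane with $h\ge2$ broken edges has price at least $\max\{3,h\}\ge2+h/3$. Also, all loose edges are stray. With Lemma~\ref{l:trace}(iii), we get
\begin{equation}\label{e:stray}
E_\tau\ge\iota_\tau+s_\tau/3\qquad\text{and}\qquad\nu_\tau\le\iota_\tau+s_\tau.
\end{equation}
Define {\it counted backwards}, $z'_\tau$, and $E'_\tau\ge 0$ from the back zones and $Z'_\tau$. Let $b_\tau$ be the number of tokens that are counted in both directions.

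\begin{sublemma}\label{s:excess}
If $t_1\le\tau\le t_3$, then $E_\tau+E'_\tau+2b_\tau\le4m+2\delta$.
\end{sublemma}

\begin{proof}
Let $u$ be the number of tokens that are counted in neither direction, and let $x$ be one of them. The back zone of $x$ has at most one broken edge, which is loose. So there is a direct path from a destination to $x$ in $G_\tau'$, and hence in $G_\tau$. Suppose that no merger lies on a track of the zone of $x$. By Lemma~\ref{l:trace}(ii), every path that is followed backwards from $x$ in $G_\tau$ then stays on these tracks until it meets an origin, a contradiction. Thus $\nu_\tau\ge u$ and, by symmetry, $\nu_\tau'\ge u$.

Add the inequalities of Lemma~\ref{l:trace}(iv) for the two directions. Since $z_\tau+z'_\tau=qM+b_\tau-u$, we obtain
\begin{align*}
2(K+\delta)&\ge E_\tau+E'_\tau+2(z_\tau+z'_\tau)+4Q+2u\\
&=E_\tau+E'_\tau+2b_\tau+2qM+4Q.
\end{align*}
The claim follows from the definition of $K$.
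\end{proof}

By~\eqref{e:stray} and~\eqref{s:excess}, each of $\iota_\tau$, $s_\tau$, $\nu_\tau$, and $b_\tau$ is $O(m)$ for $t_1\le\tau\le t_3$. Moreover, one of $E_{t_2}$ and $E'_{t_2}$ is at most $2m+\delta$. We may assume that
\begin{equation}\label{e:half}
E_{t_2}\le2m+\delta.
\end{equation}
In the other case, the argument below applies to the backward traces, with $t_3$ and round three in place of $t_1$ and round two.

A chain is {\it open} if each of its non-critical layers has a lane that is not severed at time $t_2$. A critical lane is {\it good} if it is rigid, its neck is its only edge in $Z_{t_2}$, and its chain is open. At most $6m$ critical lanes are free, and at most $s_{t_2}$ have more than one broken edge. A chain that is not open has a stray edge in every lane of some layer, and so it has at least as many stray edges as critical lanes. Hence all but $O(m)$ critical lanes are good. Note that the neck of a good lane is already broken at time $t_1$.

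For good lanes $\lambda$ and $\mu$, we say that there is a {\it link} from $\lambda$ to $\mu$ if, whenever $t_1\le\tau\le t_2$, the trace $G_\tau$ has a directed path from the gate of $\lambda$ to the fork of $\mu$.

\begin{sublemma}\label{s:links}
All but $O(m)$ critical lanes are both the start of a link and the end of a link.
\end{sublemma}

\begin{proof}
We work in $G_{t_1}$. For each good lane $\lambda$, follow a directed path $P_\lambda$ from its gate until it first arrives at an old vertex or a merger. This is possible by Lemma~\ref{l:trace}(i). The inner vertices of $P_\lambda$ are new and have in-degree one. So a track, or another of these paths, that shares an edge with $P_\lambda$ starts at the gate of $\lambda$. As the neck of $\lambda$ is broken, the paths $P_\lambda$ share no edge with a track or with each other.

At most $2\nu_{t_1}$ of the paths end at a merger. By Lemma~\ref{l:trace}(ii), the number that end at an old vertex $v$ is at most the number of broken edges with head $v$. We can therefore match the paths that end at old vertices with distinct edges of $Z_{t_1}$, so that each path ends at the head of its edge. Only $O(m)$ of them are matched with a stray edge, or with an edge of a critical lane that is not good. The others are matched with the neck of a good lane or with a selected edge.

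Suppose that $P_\lambda$ is matched with the selected edge of a token $x$. In all but $s_{t_1}+\nu_{t_1}$ such cases, the zone of $x$ has no other broken edge, and no merger lies on a track of this zone or of $\lambda$. Now follow a path backwards from $x$. It either stays on the tracks of the zone until it meets an origin, or follows $P_\lambda$ to the gate of $\lambda$ and then meets the marker of one of the two wires that enter the gate. So there is no direct path to $x$ from a destination, and $x$ is counted backwards as well as forwards. This happens for at most $b_{t_1}$ paths.

Thus all but $O(m)$ of the paths end at forks of good lanes, and these forks are distinct. After time $t_1$, each path persists, up to subdivision, until an operation removes one of its edges. Such an operation is idle and affects only one of the paths. So at most $\iota_{t_2}$ paths are lost by time $t_2$. This leaves $Q-O(m)$ links with distinct starts and distinct ends.
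\end{proof}

Call a variable $i$ {\it settled} if $V_i$ is open, some link ends in $U_i$, and some link starts in $W_i$. If $i$ is not settled, then all $R\deg(i)$ critical lanes of one of these chains are exceptions in~\eqref{s:links}. Hence the number $g$ of constraints that involve a variable that is not settled satisfies
\begin{equation}\label{e:unsettled}
g=O(m/R).
\end{equation}
Assign to each variable $i$ the value $a_i$ for which $U_i(a_i)$ is critical.

\begin{sublemma}\label{s:row}
If $i$ is settled, then, in the grid of each constraint that involves $i$, the row or column of $a_i$ contains a cell whose lane is severed at time $t_2$.
\end{sublemma}

\begin{proof}
All statements about reachability in this proof hold in every $G_\tau$ with $t_1\le\tau\le t_2$, and so at all times of round two. In an open chain, each source comb of its family reaches a comb in every layer before the critical one, and has a path to the gate of each good lane. From the fork of a good lane, one can reach all teeth of its own combs and of a comb in every later layer. So a link from a family $F$ to a family $F'$ implies that $F$ feeds $F'$. By~\eqref{s:lock} and (R2), the link that ends in $U_i$ starts in the family $\hat U$, and the link that starts in $W_i$ ends in the family $\hat W$, both on the side of $i$.

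Let $V_i(a')$ and $W_i(a'')$ be the critical layers of these two chains. If $a'<a_i$, then each source comb of $U$ reaches a comb of $U_i(a')$. This layer precedes $V_i(a'+1)$, and so $U$ feeds $V$, contrary to (R3). Hence $a_i\le a'$, and similarly $a'\le a''$.

Suppose that no cell in the row or column of $a_i$ is severed. Starting from any source comb of $\hat U$, follow the link to a fork of $U_i(a_i)$, and then follow the row or column to a predecessor of the lanes of $W_i(a_i)$. Since $a_i\le a''$, we can continue along $W_i$ to the gate of any good lane of $W_i(a'')$, and then follow the link to $\hat W$. Thus $\hat U$ feeds $\hat W$, contrary to (R4).
\end{proof}

Of the $m-g$ constraints whose variables are both settled, let $h$ be violated. By~\eqref{s:row}, the grid of each of these $m-g$ constraints has a severed cell in row $a_i$ and one in column $a_j$, where $i$ and $j$ are its variables. If the constraint is violated, then there is no cell $(a_i,a_j)$, and so these two cells are distinct. Cells are disjoint from zones and from critical lanes. By~\eqref{s:lane} and~\eqref{e:half},
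$$2(m-g+h)\le E_{t_2}\le2m+\delta.$$
So at most $g+h\le2g+\delta/2$ constraints are violated, and the lemma follows from~\eqref{e:unsettled}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $d$ be a rearrangement distance, and let $\gamma$ be as in Lemma~\ref{l:cost}. Choose an absolute integer constant $c$ such that $K\le cRm$ and the bound in Lemma~\ref{l:lower} is at most $\delta/2+cm/R$. By Lemmas~\ref{l:cost} and~\ref{l:upper}, if $\Pi$ is satisfiable, then $d(\cN,\cN')\le\gamma K$. By Lemmas~\ref{l:cost} and~\ref{l:lower}, if $d(\cN,\cN')\le\gamma(K+\delta)$ with $0\le\delta\le m$, then some assignment violates at most $\delta/2+cm/R$ constraints.

For (i), take $R=cm+1$ and $\delta=0$. Then $\Pi$ is satisfiable if and only if $d(\cN,\cN')\le\gamma K$. The construction takes polynomial time and $K=O(m^2)$, so (i) follows from Theorem~\ref{t:csp}(i).

For (ii), let $\eta$ be as in Theorem~\ref{t:csp}(ii), and take $R=\lceil4c/\eta\rceil$, $\delta=\eta m$, and $\varepsilon=\eta/(cR)$. Then $\delta/2+cm/R<\eta m$. So, if every assignment violates at least $\eta m$ constraints, then
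$$d(\cN,\cN')>\gamma(K+\eta m)\ge(1+\varepsilon)\gamma K.$$
Suppose that an algorithm as in (ii) exists, where we may take $f$ to be non-decreasing. Run it for the time that it is allowed on inputs at distance $\gamma K$, and accept if it returns a number that is at most $(1+\varepsilon)\gamma K$. As $K\le cRm$ and $R$ is constant, this contradicts Theorem~\ref{t:csp}(ii).
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

We have shown that, under standard assumptions, the fixed-parameter tractability of the rSPR distance does not extend from trees to tree-child networks. This is not an artefact of the weights in~\cite{kelk25}, of the restriction to tree-child intermediate networks, or of the absence of head moves. For trees, a shortest sequence only needs to prune the components of a maximum agreement forest, once each. For networks, it may have to cut edges far from any disagreement, and choosing these edges is already hard.

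Our results do not concern the complexity of $m_\tc$ or of Klawitter's agreement distance. They do suggest that constant-factor bounds, such as those in~\cite{kelk25,klawitter19}, are the right kind of result to seek from an agreement structure. The value of $\varepsilon$ that we obtain is very small, and it would be interesting to determine the best ratio that a fixed-parameter algorithm can achieve.

Two variants are not covered by Theorem~\ref{t:main}. The first is the distance that allows head moves only~\cite{janssen21}, since Lemma~\ref{l:upper} relies on tail moves. The second combines the weights of $d_\tc$ with arbitrary intermediate networks. A tail move can then be split into an addition and a much later deletion at no extra cost, and a lock no longer forces its moves to occur in order. Is this distance fixed-parameter tractable for two tree-child networks?

\end{document}
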